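\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}{Question}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mup}{\mu_{p^\infty}}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\baselineskip=17pt

\title[Independence of Artin-Mazur Zeta Functions]{Hypertranscendence and Algebraic Independence of Artin-Mazur Zeta Functions over $\Fb$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bridy showed that the zeta functions of $x^m$ ($p\nmid m$) and $x^{p^m}+ax$ over $\Fb$ are transcendental. We show that they satisfy no algebraic differential equation, and that the distinct functions so obtained, for all $p$ at once, are algebraically independent together with all their derivatives. This follows from a criterion for dynamically affine maps and endomorphisms of algebraic groups in any dimension. For each of Bridy's maps we determine the algebraic relations among the derivatives of $\log\zeta_f$ at every nonzero algebraic point of the disc of convergence. We also prove irrationality for families of maps that are not dynamically affine.
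\end{abstract}

\maketitle

\section{Definitions and Preliminaries}

A self-map $f$ of a set is \emph{confined} if $a_n=\#\Fix(f^n)$ is finite for all $n\geq1$. Writing $\theta=t\,d/dt$, its Artin-Mazur zeta function~\cite{AM} and the logarithmic derivative of that function are
\[
\zeta_f(t)=\exp\left(\sum_{n=1}^\infty a_n\frac{t^n}{n}\right),\qquad Z_f(t)=\frac{\theta\zeta_f}{\zeta_f}=\sum_{n=1}^\infty a_nt^n .
\]
For a variety over $\Fb$ we count $\Fb$-points, without multiplicity.

\medskip
\noindent\textbf{Example:} For $f=x^m$ on $\A^1$, with $m\geq2$ and $p\nmid m$,
\begin{equation}\label{power}
a_n=1+(m^n-1)\,|m^n-1|_p .
\end{equation}
Now let $f=x^d+ax$, where $d=p^m$ and $a\in\F_d^\times$ has order $r$. Then $f^n(x)=\sum_i\binom ni a^{n-i}x^{d^i}$, and the least $i>0$ with $p\nmid\binom ni$ is $p^{v_p(n)}$. Hence
\begin{equation}\label{additive}
a_n=d^n\quad\text{if }r\nmid n,\qquad a_n=d^{\,n-p^{v_p(n)}}\quad\text{if }r\mid n .
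\end{equation}
Using the theorems of Christol and Cobham, Bridy~\cite{B1} proved that $\zeta_f$ is transcendental over $\Q(t)$ in the first case, and in the second case for odd $p$.
\medskip

Both maps come from groups. Following~\cite{Si,BCH1}, a morphism $f:V\to V$ is \emph{dynamically affine} if $V$ has a dense open subset $\Gamma\backslash G$ on which $f$ is induced by $x\mapsto\sigma(x)+h$. Here $G$ is a connected commutative algebraic group, $\Gamma$ is a finite group of automorphisms of $G$, $\sigma$ is a confined isogeny of $G$, and $h\in G$. All our algebraic groups are smooth. We say that a map over $\Fb$ is \emph{of group type} if it is either
\begin{enumerate}[(a)]
\item dynamically affine, with $V\setminus(\Gamma\backslash G)$ finite (as is automatic on a curve), or
\item a confined endomorphism of an arbitrary algebraic group.
\end{enumerate}

Bridy~\cite{B2} extended his theorems to all separable dynamically affine maps of $\P^1$, and conjectured transcendence for every separable rational map of degree at least $2$ over $\Fb$. Byszewski, Cornelissen and Houben~\cite{BCH1} showed that the zeta functions of these dynamically affine maps have natural boundaries and satisfy no \emph{linear} differential equation over $\C(t)$. Similar results hold for abelian varieties~\cite{BC} and algebraic groups~\cite{BCH2}, where the natural boundary was obtained under a hyperbolicity assumption. Baril Boudreau, Holmes and Nguyen~\cite{BHN} gave a general criterion for natural boundaries and used it to remove that assumption for abelian varieties.

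None of this excludes a nonlinear equation: the series $\sum t^{n^2}$ has a natural boundary, yet Jacobi found an algebraic differential equation of order three for it. A series is \emph{hypertranscendental} if it and all its derivatives are algebraically independent over $\C(t)$.

\begin{question}
What algebraic relations hold among the zeta functions of maps of group type and their derivatives?
\end{question}

Our first two theorems show that there are none, unless a product of powers of the zeta functions is rational.

\begin{thm}\label{T1}
Let $f$ be of group type. Then $\zeta_f$ is either rational or hypertranscendental. In the second case, for every point $\xi$ on its circle of convergence, $\zeta_f$ and its derivatives are algebraically independent over the field of meromorphic germs at $\xi$. The second case occurs whenever $f$ is as in \textup{(a)}, $f$ is separable, and $\dim V>0$.
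\end{thm}

Let $\cM$ be the field of meromorphic functions on $\C$.

\begin{thm}\label{T2}
Let $f_1,\dots,f_s$ be of group type, in possibly different characteristics. The functions $\zeta_{f_i}^{(k)}$, for $1\leq i\leq s$ and $k\geq0$, are algebraically dependent over $\cM$ if and only if $\zeta_{f_1}^{e_1}\cdots\zeta_{f_s}^{e_s}$ is rational for some integers $e_i$, not all zero.
\end{thm}

\begin{cor}\label{C}
In each of the following families, the zeta functions and all their derivatives are algebraically independent over $\cM$.
\begin{enumerate}[i.]
\item Any family of separable dynamically affine maps of $\A^1$ or $\P^1$ with distinct pairs $(p,\deg f)$.
\item The maps of the Example, for all $p$ and $m$, with one $a\in\F_{p^m}^\times$ of each multiplicative order.
\end{enumerate}
\end{cor}

For Bridy's maps we can pass from functions to numbers.

\begin{thm}\label{T3}
Let $f$ be a map of the Example, and let $t_0$ be algebraic with $0<|t_0|<1/\deg f$. Then the numbers $(\theta^kZ_f)(t_0)$, $k\geq0$, are algebraically independent over $\Q$, with the following exception. If $f=x^m$, $r$ is the order of $m$ mod $p$, and $(mt_0)^{rp^g}t_0^{-r}$ is a $p$-power root of unity for some $g\geq1$, then $(\theta Z_f)(t_0)$ is algebraic and the other numbers are algebraically independent. In particular, $\zeta_f'(t_0)/\zeta_f(t_0)$ is always transcendental.
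\end{thm}

Our last theorem answers the rationality question \cite[Question 1]{B1} for two families that contain those of the Example. It applies to maps that are not dynamically affine, such as $x^{2p}+x$ for $p$ odd.

\begin{thm}\label{T4}
Let $f\in\Fb(x)$ have degree at least $2$, and suppose that $f^*\varpi=c\varpi$ for a nonzero rational $1$-form $\varpi$ and some $c\in\Fb^\times$. Then $\zeta_f$ is not rational. This applies to every polynomial of degree at least $2$ of the form $ax+g(x^p)$ with $a\neq0$, or $x^mg(x^p)$ with $p\nmid m$.
\end{thm}

Let $\mup\subset\C^\times$ be the group of $p$-power roots of unity. Our starting point is that $Z_f(\omega t)-Z_f(t)$ is rational for every $\omega\in\mup$. Relations of this kind are used in~\cite{BHN} to propagate analytic continuation around a circle. We use them to turn algebraic relations into linear ones, by means of the following lemma. It is a form of a classical argument of Ostrowski~\cite{O}; see~\cite{HS} for the version for difference equations.

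\begin{lem}\label{Ost}
Let $\C\subset K\subset L$ be fields, and let $\Delta$ be a group of automorphisms of $L$ that preserves $K$ and has fixed field $\C$. Let $y_1,\dots,y_s\in L$ satisfy $\omega y_i-y_i\in K$ for all $\omega\in\Delta$. If the $y_i$ are algebraically dependent over $K$, then some nontrivial $\C$-linear combination of them lies in $K$.
\end{lem}

\begin{proof}
The differentials $dy_i\in\Omega_{L/K}$ are $\Delta$-invariant and linearly dependent over $L$. Take a shortest relation $\sum\lambda_i\,dy_i=0$, with one coefficient equal to $1$. Applying $\omega\in\Delta$ and subtracting shows that all $\lambda_i$ are invariant, so they lie in $\C$. Then $y=\sum\lambda_iy_i$ has $dy=0$, so it is algebraic over $K$. Let $Q=X^D+bX^{D-1}+\cdots$ be its minimal polynomial. If $\omega y=y+u$, then $(\omega Q)(X)=Q(X-u)$, so $\omega b=b-Du$. Thus $y+b/D$ is invariant, and $y\in K$.
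\end{proof}

Theorem~\ref{T3} also uses Mahler's method~\cite{Mah}, in the following form. See~\cite{Ku} or \cite[Chapter 3]{N}; the vanishing condition required there is supplied by~\cite{Mas}.

\begin{thm}[Mahler, Kubota]\label{MK}
Let $K$ be a number field and $q\geq2$ an integer. Suppose that $H_1,\dots,H_N\in K[[x_1,\dots,x_s]]$ converge in the open unit polydisc, are algebraically independent over $K(x_1,\dots,x_s)$, and satisfy
\[
H_i(x_1,\dots,x_s)-\lambda_iH_i(x_1^q,\dots,x_s^q)\in K(x_1,\dots,x_s)
\]
with $\lambda_i\in K^\times$. Then their values are algebraically independent at each point of the polydisc whose coordinates are nonzero, algebraic and multiplicatively independent.
\end{thm}

A \emph{power sum} is a sequence $n\mapsto\sum m_\alpha\alpha^n$, with finitely many distinct \emph{bases} $\alpha\in\C^\times$ and nonzero coefficients $m_\alpha$. Periodic sequences are power sums. By \emph{mean} we always intend the Ces\`aro mean. We use two elementary facts.
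\begin{enumerate}[(P1)]
\item The sequences $n^k\alpha^n$ are linearly independent, and a combination of them that is $O(\rho^n)$ involves only $|\alpha|\leq\rho$. (Consider the poles of the generating function.)
\item The mean of a bounded power sum is the coefficient of $1^n$. If the sum is nonnegative with mean $0$, then all its bases have $|\alpha|<1$. (Its square then has mean $\sum_{|\alpha|=1}|m_\alpha|^2=0$.)
\end{enumerate}

\section{Proof of Theorem \ref{T1}}

Let $\cE_p\subset\C[[t]]$ be the span of the series
\[
\sum_{n=1}^\infty\varphi(v_p(n))\,n^k\alpha^nt^n ,
\]
where $k\geq0$, $\alpha\in\C^\times$, and $\varphi$ is any complex sequence. Call an element \emph{pure} if it is in the span of the series with $k=0$. Let $\cR\subset\C(t)$ be the span of the series with $\varphi$ constant.

If $\alpha/\beta\in\mup$, then $\alpha^n=\beta^n$ when $v_p(n)$ is large. So for $Y=\sum y_nt^n\in\cE_p$ there is a finite expansion
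\begin{equation}\label{expansion}
y_n=\sum_{k,\alpha}\varphi_{k,\alpha}(v_p(n))\,n^k\alpha^n\qquad\text{for $v_p(n)$ large},
\end{equation}
in which the $\alpha$ lie in distinct cosets of $\mup$. By (P1) on the progression $p^j(1+p\Z_{\geq0})$, the series $Y$ determines $\varphi_{k,\alpha}(j)$ for large $j$. Let $c_{k,\alpha}(Y)$ be the class of $\varphi_{k,\alpha}$ modulo eventually constant sequences, or $0$ if the coset of $\alpha$ does not occur. It is linear in $Y$ and depends on $\alpha$ only through $\alpha\mup$. For pure $Y_0,\dots,Y_N$ we have
\begin{equation}\label{separate}
c_{k,\alpha}\Big(\sum_i\theta^iY_i\Big)=c_{0,\alpha}(Y_k).
\end{equation}

\begin{lem}\label{E}
Let $Y\in\cE_p$.
\begin{enumerate}[i.]
\item $Y(\omega t)-Y(t)\in\cR$ for all $\omega\in\mup$.
\item If $Y$ is the Taylor series of a function meromorphic in $|t|<\rho$, then $c_{k,\alpha}(Y)=0$ whenever $|\alpha|>1/\rho$.
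\item If all $c_{k,\alpha}(Y)$ vanish, then $Y\in\cR$. If $Y$ is also pure, its coefficients form a power sum.
\end{enumerate}
\end{lem}

\begin{proof}
Part i holds because $(\omega^n-1)\varphi(v_p(n))$ is periodic. For ii, choose $\rho'$ with $1/\rho<\rho'<|\alpha|$. Subtracting an element of $\cR$ removes the poles in $|t|\leq1/\rho'$ and does not change $c_{k,\alpha}$. Then $y_n=O(\rho'^{\,n})$, and (P1) gives $\varphi_{k,\alpha}(j)=0$ for large $j$.

For iii, subtract the element of $\cR$ given by the eventual values of the $\varphi_{k,\alpha}$. Now $y_n=0$ whenever $v_p(n)\geq j_0$, say. In any expression for $Y$ we may therefore replace $\varphi(j)$ by $0$ for $j\geq j_0$, and this makes each $\varphi(v_p(n))$ periodic.
\end{proof}

The dynamics enters through the following proposition.

\begin{prop}\label{structure}
If $f$ is of group type, then $Z_f$ is a pure element of $\cE_p$. Either $\zeta_f$ is rational, or there is $\Lambda\geq1$ such that
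\begin{equation}\label{dominant}
a_n=O(\Lambda^n)\quad\text{and}\quad c_{0,\alpha}(Z_f)\neq0\text{ for some $\alpha$ with }|\alpha|=\Lambda .
\end{equation}
If $f$ is as in \textup{(a)}, $f$ is separable, and $\dim V>0$, then \eqref{dominant} holds with $\Lambda\geq\deg f$.
\end{prop}

We need two lemmas for its proof. The first follows the reduction to tori, abelian varieties and vector groups in~\cite{BCH2}.

\begin{lem}\label{det}
Let $G$ be a connected commutative algebraic group over $\Fb$, and let $A$ be a finitely generated subring of $\operatorname{End}(G)$. There are finitely many matrix representations $\rho_i$ of $A$ over valued fields $K_i$, and exponents $c_i>0$, indexed by $\{0\}\sqcup I\sqcup J$, such that every isogeny $\phi\in A$ has degree and inseparable degree
\[
\deg\phi=\prod_{i\notin J}|\det\rho_i(\phi)|^{c_i},\qquad \deg_{\mathrm{ins}}\phi=\prod_{i\in J}|\det\rho_i(\phi)|^{-c_i}.
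\]
Here $K_0=\C$, $c_0=1$, and $\rho_0$ has real characteristic polynomials. The other $K_i$ are algebraically closed and nonarchimedean, with residue field $\Fb$.
\end{lem}

\begin{proof}
Let $L$ be the largest connected affine subgroup of $G$ and $U$ its unipotent part. Every endomorphism preserves the finite chain $G\supset L\supset U\supset pU\supset\cdots\supset0$. The quotients are an abelian variety, a torus, and vector groups \cite[Chapter VII]{Se}. An isogeny induces isogenies on them, and both degrees are multiplicative by the snake lemma. So we may treat the three types separately, and take the direct sum of the complex representations at the end.

For a torus, let $\delta$ be the determinant of $\phi$ on the cocharacter lattice. The two degrees are $|\delta|$ and $|\delta|_p^{-1}$.

For an abelian variety, $\deg\phi$ is the determinant on the $\ell$-adic Tate module for $\ell\neq p$, where characteristic polynomials lie in $\Z[X]$ \cite[\S19]{Mu}. We embed $\Q_\ell$ in $\C$. The inseparable degree is the degree of $\phi$ on the connected part of the $p$-divisible group, which is $|\det\phi|_p^{-1}$ on the Dieudonn\'e module of that part~\cite{De}. We transpose contravariant actions.

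For $\G_a^s$, we have $A\subset M_s(\F_q\{\tau\})$ for some $q=p^\nu$, where $\tau(x)=x^p$. The element $T=\tau^\nu$ is central, and $A$ acts on the free $\F_p[T]$-module $\F_q\{\tau\}^s$. Let $\delta\in\F_p[T]$ be the determinant of $\phi$. We claim that
\[
\deg\phi=p^{(\deg\delta)/\nu},\qquad\deg_{\mathrm{ins}}\phi=p^{(\operatorname{ord}_T\delta)/\nu}.
\]
The ring $\F_q\{\tau\}$ is left and right Euclidean, so row and column operations reduce the claim to $s=1$. Write $\phi=\phi_0\tau^b$, where $\phi_0$ has $\tau$-degree $a$ and nonzero constant term. The cokernel of $\phi$ has $\F_p$-dimension $\nu(a+b)$, so $\deg\delta=\nu(a+b)$. As $\phi_0$ is invertible mod $T$ and $\tau$ has determinant a unit times $T^\nu$, we get $\operatorname{ord}_T\delta=\nu b$. This proves the claim, and we use the places $\infty$ and $0$ of $\F_p(T)$.
\end{proof}

\begin{lem}\label{unit}
Let $K$ be one of the nonarchimedean fields above. Let $\varepsilon\in K$ be a root of unity, and let $\alpha\in K$ have $|\alpha|=1$ and infinite order. For some $M\geq1$, the number $|\varepsilon\alpha^n-1|$ depends only on $n\bmod M$ and $v_p(n)$. On multiples of $M$ it is constant if $\varepsilon\neq1$, and strictly decreasing in $v_p(n)$ if $\varepsilon=1$.
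\end{lem}

\begin{proof}
Write $\alpha=\eta u$ with $\eta$ a root of unity and $|u-1|<1$. By the binomial theorem, $|u^n-1|=\delta_{v_p(n)}$, where the $\delta_j>0$ decrease strictly to $0$. Let $\varepsilon'\neq1$ be a root of unity, of order $h$. If $v_p(n)$ is large, then $|\varepsilon'u^n-1|=|\varepsilon'-1|$. For all $n$ we have $|\varepsilon'u^n-1|\geq|u^{hn}-1|$. So $|\varepsilon'u^n-1|$ has a lower bound $\delta>0$, and it has period $p^j$ as soon as $\delta_j<\delta$. Apply this to the finitely many values $\varepsilon'\neq1$ of $\varepsilon\eta^n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{structure}]
Given positive integers $b$ and $M$ with $p\mid M$, let $\langle\,\cdot\,\rangle_j$ denote the mean along the progression $P_j=bp^j(1+M\Z_{\geq0})$, on which $v_p$ is constant. For $|\beta|\leq1$, the mean $\langle\beta^n\rangle_j$ is $\beta^{bp^j}$ if $\beta^{bp^jM}=1$, and $0$ otherwise. So the means of a bounded power sum take finitely many values as $j$ varies.

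Suppose that $Z_f$ is pure, $a_n=O(\Lambda^n)$, and \eqref{dominant} fails. By \eqref{expansion} and (P1), there is one bounded power sum that agrees with $a_n/\Lambda^n$ up to $o(1)$ on each $P_j$ with $j$ large. So, once purity and the growth bound are known, \eqref{dominant} follows if
\begin{equation}\label{means}
\langle a_n/\Lambda^n\rangle_j\text{ takes infinitely many values.}
\end{equation}

Next, if a finite multiset of complex numbers $\lambda\neq1$ is stable under conjugation, then
\begin{equation}\label{sign}
\prod|1-\lambda|=\prod_{|\lambda|>1}|\lambda|(1-\lambda^{-1})\prod_{|\lambda|\leq1}(1-\lambda).
\end{equation}
Let $S$ be a complex matrix with real characteristic polynomial, none of whose eigenvalues $\alpha$ is a root of unity, and put $\Lambda_0=\prod\max(1,|\alpha|)$. By \eqref{sign}, $|\det(S^n-1)|/\Lambda_0^n$ is a bounded power sum. It differs by $o(1)$ from the positive sequence $\prod_{|\alpha|=1}(1-\alpha^n)$. So (P2) gives
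\begin{equation}\label{positive}
\big\langle|\det(S^n-1)|/\Lambda_0^n\big\rangle_j>0\quad\text{for all }j.
\end{equation}

\noindent\underline{Case (a):} The finitely many cycles outside $\Gamma\backslash G$ add a periodic sequence to $a_n$ and multiply $\zeta_f$ by a rational function, so we may discard them. By \cite[Lemma 2.4]{B2} and \cite[\S\S3--4]{BCH1}, there is an automorphism $\gamma\mapsto\gamma'$ of $\Gamma$ with $\sigma\gamma=\gamma'\sigma$, each $\gamma\sigma^n-1$ is an isogeny, and
\[
a_n=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\#\ker(\gamma\sigma^n-1).
\]
Let $e$ be $|\Gamma|$ times the order of this automorphism. Then $\sigma^e$ commutes with $\Gamma$, and $(\gamma\sigma^n)^e=\sigma^{ne}$.

Apply Lemma~\ref{det} to the ring generated by $\sigma$ and $\Gamma$. Since $\sigma$ and all $\sigma^n-1$ are isogenies, no eigenvalue $\alpha$ of any $\rho_i(\sigma)$ is zero or a root of unity. For $0\leq l<e$, triangularize the commuting matrices $\rho_i(\gamma\sigma^l)$ and $\rho_i(\sigma^e)$ simultaneously. This shows that for $n\equiv l\pmod e$ the eigenvalues of $\rho_i(\gamma\sigma^n)$ are $\varepsilon\alpha^n$, with $e$-th roots of unity $\varepsilon$ independent of $n$. If $\gamma=1$ and $l=0$, every $\varepsilon$ is $1$. As $\#\ker=\deg/\deg_{\mathrm{ins}}$, we obtain
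\[
\#\ker(\gamma\sigma^n-1)=B^nD_\gamma(n)w_\gamma(n),
\]
where $D_\gamma(n)=|\det(1-\rho_0(\gamma\sigma^n))|$ and
\[
B=\prod_{i\neq0}\prod_{|\alpha|>1}|\alpha|^{c_i},\qquad w_\gamma(n)=\prod_{i\neq0}\prod_{|\alpha|=1}|\varepsilon\alpha^n-1|^{c_i}\leq1 .
\]
Define $\Lambda_0$ from $S=\rho_0(\sigma)$, and put $\Lambda=B\Lambda_0$. Lemma~\ref{det} gives $\Lambda\geq\deg\sigma=\deg f$. By \eqref{sign} on each class mod $e$, the sequence $D_\gamma(n)/\Lambda_0^n$ is a bounded power sum. Let $M$ be a common multiple of $p$, $e$ and the moduli from Lemma~\ref{unit}. Then $w_\gamma(n)$ depends only on $n\bmod M$ and $v_p(n)$. Hence $Z_f$ is pure and $a_n=O(\Lambda^n)$.

Suppose that some $\rho_i(\sigma)$ with $i\neq0$ has an eigenvalue of absolute value $1$, and take $b=M$. On $P_j$ each $w_\gamma$ is a constant $w_{\gamma,j}$. It is nonincreasing in $j$, and strictly decreasing for $\gamma=1$. We have
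\[
\langle a_n/\Lambda^n\rangle_j=\frac1{|\Gamma|}\sum_\gamma w_{\gamma,j}\,\langle D_\gamma(n)/\Lambda_0^n\rangle_j .
\]
The means on the right are nonnegative, and they are simultaneously constant on some infinite set of $j$. The one for $\gamma=1$ is positive by \eqref{positive}. So the left side decreases strictly on that set, which proves \eqref{means}.

Such an eigenvalue exists if $f$ is separable and $\dim G>0$. Indeed, $\sigma$ is then separable, so its differential is an invertible matrix over $\Fb$ and has some finite order $N$. Thus $\sigma^N-1$ is inseparable, and Lemma~\ref{det} gives $|\alpha^N-1|<1$ for an eigenvalue $\alpha$ of some $\rho_i(\sigma)$ with $i\in J$.

Suppose instead that there is no such eigenvalue, so that $w_\gamma=1$. Let $W$ be the sum of the generalized eigenspaces of $\rho_0(\sigma^e)$ for eigenvalues outside the closed unit disc. Then $\chi(g)=|\det(g|_W)|/\det(g|_W)$ is a character of the group generated by $\rho_0(\sigma)$ and $\rho_0(\Gamma)$. For $g=\rho_0(\gamma\sigma^n)$, equation \eqref{sign} gives
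\[
D_\gamma(n)=(-1)^{\dim W}\chi(g)\det(1-g)=\sum_i(-1)^{i+\dim W}\chi(g)\operatorname{tr}(\wedge^ig).
\]
Averaging over $\gamma$ gives an alternating sum of the traces of $\sigma^n$ on the $\Gamma$-invariants of $\chi\otimes\wedge^i\rho_0$. So $a_n$ is a power sum with integer coefficients, and $\zeta_f$ is rational.

\medskip
\noindent\underline{Case (b):} By \cite[Theorem A]{BCH2},
\[
a_n=|\det(S^n-1)|\,c^n\,r_n\,|n|_p^{s_n}\,p^{-s'_n/|n|_p}.
\]
Here $S$ is an integer matrix with no root of unity as an eigenvalue, $c$ is a positive integer, $r_n>0$ is periodic, and $s_n,s_n'\geq0$ have a common period $N$ prime to $p$. So $Z_f$ is pure, and $a_n=O(\Lambda^n)$ for $\Lambda=c\Lambda_0$.

If $s_n=s_n'=0$ for all $n$, then $Z_f$ is rational. For endomorphisms of algebraic groups this forces $\zeta_f$ to be rational \cite[Theorem B and the discussion after it]{BCH2}. Otherwise choose $b$ with $(s_b,s_b')\neq(0,0)$, and let $M$ be a multiple of $pN$ and of the period of $r_n$. As $j\to\infty$ with $p^j\equiv1\pmod N$, the means $\langle a_n/\Lambda^n\rangle_j$ tend to $0$. They are positive by \eqref{positive}, so \eqref{means} holds.
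\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition~\ref{structure} we may assume \eqref{dominant}. Let $C$ be the circle $|t|=1/\Lambda$. It suffices to prove the independence statement at each $\xi\in C$, since this also shows that $C$ is the circle of convergence.

Suppose that it fails at some point. Then $\zeta_f$ and its derivatives generate a field of finite transcendence degree over the meromorphic germs there. So for some $N$ the functions $y_k=\theta^kZ_f$, $0\leq k\leq N$, are algebraically dependent over those germs.

For $\xi\in C$, let $I_\xi$ be the ideal of polynomials in $X_0,\dots,X_N$, with coefficients meromorphic at $\xi$, that vanish at $(y_0,\dots,y_N)$ on the part of the disc near $\xi$. Use the graded lexicographic order, and let $\mathfrak m$ be the least leading monomial of a nonzero element of any $I_\xi$. By minimality, each $I_\xi$ has at most one element $Q_\xi$ with leading term $\mathfrak m$.

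The set of $\xi$ for which $Q_\xi$ exists is nonempty and open. It is also stable under $\mup$. Indeed, Lemma~\ref{E} gives $y_k(\omega t)=y_k(t)+u_k(t)$ with $u_k$ rational, so $Q_\xi(\omega t;X_0+u_0,\dots,X_N+u_N)$ lies in $I_{\xi/\omega}$ and has leading term $\mathfrak m$. Every orbit of $\mup$ is dense in $C$, so $Q_\xi$ exists for all $\xi$. By uniqueness the $Q_\xi$ glue to a relation over the field $K$ of germs of meromorphic functions along the whole of $C$.

Let $L\supset K$ be the field of germs of meromorphic functions on the annuli $1/\Lambda-\epsilon<|t|<1/\Lambda$. The group $\mup$ acts on $L$ by rotation, with fixed field $\C$. By Lemma~\ref{Ost}, a nontrivial combination $\sum\lambda_k\theta^kZ_f$ lies in $K$, so it is meromorphic in a disc of radius greater than $1/\Lambda$. By Lemma~\ref{E} and \eqref{separate}, $\lambda_kc_{0,\alpha}(Z_f)=0$ for all $k$ and all $|\alpha|=\Lambda$. This contradicts \eqref{dominant}.
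\end{proof}

\section{Proof of Theorem \ref{T2}}

We view $\cM$ as a subfield of $\C((t))$. Lemma~\ref{E} gives $\cE_p\cap\cM=\cR$. The next proposition separates the characteristics. It is in the spirit of Cobham's theorem, and of the results of~\cite{ADHW} on Mahler functions in independent bases.

\begin{prop}\label{bases}
For each prime $p$, let $\mathcal B_p\subset\cE_p$ lift a basis of $\cE_p/\cR$. Then the family $\bigsqcup_p\mathcal B_p$ is algebraically independent over $\cM$.
\end{prop}

\begin{proof}
We add one prime at a time. Assume the statement for a finite set $S$ of primes, let $K=\cM(\cE_\ell:\ell\in S)$, and let $p\notin S$. The group $\mup$ acts on $\C((t))$ by $t\mapsto\omega t$. It preserves $K$ and has fixed field $\C$. If $\mathcal B_p$ is dependent over $K$, then Lemma~\ref{Ost} gives an element $Y\in\cE_p\cap K$ that is not in $\cR$.

Put $W=\bigoplus_{\ell\in S}\cE_\ell/\cR$. By assumption $K/\cM$ is purely transcendental, and $g\otimes y\mapsto g\,dy$ is an isomorphism $K\otimes_\C W\to\Omega_{K/\cM}$. It commutes with $\mup$. There is a unique smallest subspace $U\subset W$ with $dY\in K\otimes U$, and it is finite-dimensional. Since $dY$ is invariant under $\mup$, so is $U$.

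Fix $\ell\in S$. Consider the cosets $\alpha\mu_{\ell^\infty}$ for which some $c_{k,\alpha}$ is nonzero on the projection of $U$ to $\cE_\ell/\cR$. There are finitely many, and $\mup$ permutes them, because $c_{k,\omega\alpha}(y(\omega t))=c_{k,\alpha}(y)$. But $\mup$ is infinite and acts freely on $\C^\times/\mu_{\ell^\infty}$, so there are no such cosets. By Lemma~\ref{E}, $U=0$. Hence $dY=0$, and $Y\in\cM\cap\cE_p=\cR$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
One direction is clear. For the other, suppose that the $\zeta_{f_i}^{(k)}$ are dependent. Differentiating a relation shows that those with $k\leq N$ have transcendence degree at most $(s-1)N+O(1)$ over $\cM$. The field they generate contains the $sN$ functions $\theta^kZ_{f_i}$ with $k<N$, so these are dependent for large $N$.

By Proposition~\ref{bases}, there is a nontrivial relation $\sum_{i,k}\lambda_{ik}\theta^kZ_{f_i}\in\cR$ involving only maps of one characteristic $p$. Discard the other maps. By \eqref{separate} and Lemma~\ref{E}, $\sum_i\lambda_{ik}Z_{f_i}$ is rational for every $k$. So the vectors $(\lambda_i)$ with $\sum\lambda_iZ_{f_i}\in\C(t)$ form a nonzero space. It is stable under $\operatorname{Aut}(\C)$, so it contains a nonzero integer vector $(e_i)$.

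By Lemma~\ref{E}, the coefficients of $\sum e_iZ_{f_i}$ form a power sum $y_n=\sum m_\alpha\alpha^n$. Therefore
\[
\prod_i\zeta_{f_i}^{e_i}=\prod_\alpha(1-\alpha t)^{-m_\alpha}.
\]
It remains to show that $m_\alpha\in\Q$, which is a known consequence of the Gauss congruences (compare~\cite{Mi}). Since $y_n\in\Z$, the $\alpha$ and $m_\alpha$ lie in a number field. For a prime $\ell$, the orbits of $f_i^n$ on $\Fix(f_i^{\ell n})$ have size $1$ or $\ell$, so $y_{\ell n}\equiv y_n\equiv y_n^\ell\pmod\ell$. Hence for almost all $\ell$ and each prime $\mathfrak l$ above $\ell$,
\[
\sum_\alpha(m_\alpha^\ell-m_\alpha)\alpha^{\ell n}\equiv0\pmod{\mathfrak l}\qquad\text{for all }n\geq1 .
\]
For almost all $\ell$ the $\alpha^\ell$ are distinct and nonzero mod $\mathfrak l$, so the Vandermonde determinant gives $m_\alpha^\ell\equiv m_\alpha\pmod{\mathfrak l}$. Thus almost all primes split completely in $\Q(m_\alpha)$, and $m_\alpha\in\Q$.
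\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
By the proof above, a dependence gives a rational sum $\sum e_iZ_{f_i}$ in one characteristic, with all $e_i\neq0$. Let $d$ be the largest degree that occurs. Since $a_n\leq(\deg f)^n+1$, Lemma~\ref{E} shows that $c_{0,\alpha}(Z_{f_i})=0$ when $\deg f_i<d\leq|\alpha|$. If only one map has degree $d$, this contradicts Proposition~\ref{structure}.

Otherwise we are in case ii, and the maps of degree $d$ are $x^d+ax$ with distinct orders $r$, all prime to $p$. By \eqref{additive}, such a map has $c_{0,\alpha}(Z_f)\neq0$ exactly when $(\alpha/d)^r\in\mup$. Take $\alpha=de^{2\pi i/r}$ for the largest $r$. Exactly one term of the sum has $c_{0,\alpha}\neq0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T3}}

\begin{proof}
For $f=x^m$, put
\[
G_k(y,z)=\sum_{n=1}^\infty n^k|n|_p(y^n-z^n),\qquad(y(t),z(t))=((mt)^r,t^r),\qquad\lambda_k=p^{k-1}.
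\]
For $f=x^d+ax$ with $a$ of order $r$, put
\[
G_k(y,z)=\sum_{n=1}^\infty n^ky^{p^{v_p(n)}}z^n,\qquad(y(t),z(t))=(1/d,(dt)^r),\qquad\lambda_k=p^k.
\]
In the first case $|m^n-1|_p=1$ when $r\nmid n$. When $r\mid n$ it is a fixed rational multiple of $|n|_p$, except that for $p=2$ and $n$ odd it is the constant $|m-1|_2$. So by \eqref{power} and \eqref{additive}, in both cases $\theta^kZ_f$ is a nonzero rational multiple of $G_k(y(t),z(t))$, plus an element of $\Q(t)$ with no pole in $|t|<1/\deg f$. It is therefore enough to study the values of the $G_k$ at $(y_0,z_0)=(y(t_0),z(t_0))$. This point lies in the open unit bidisc, where the $G_k$ converge. Separating the terms with $p\mid n$ gives
\begin{equation}\label{mahler}
G_k(y,z)-\lambda_kG_k(y^p,z^p)\in\Q(y,z).
\end{equation}

Suppose first that $y_0$ and $z_0$ are multiplicatively independent. The $G_k$ are algebraically independent over $\C(y,z)$. For otherwise there is a relation with coprime polynomial coefficients, and its restriction to the line traced by $(y(t),z(t))$ is nontrivial, contrary to Theorem~\ref{T1}. Theorem~\ref{MK} now gives the result.

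Suppose next that $y_0$ and $z_0$ are multiplicatively dependent. Since either $y_0=m^rz_0$ or $y_0=1/d$, the number $\eta=z_0/|z_0|$ is a root of unity. Moreover $|y_0|=x_0^u$ and $|z_0|=x_0^w$, where $x_0\in(0,1)$ is algebraic and $u,w$ are coprime positive integers. Put
\[
H_k(x)=G_k(\eta x^u,\eta x^w)\qquad\text{or}\qquad H_k(x)=G_k(x^u,\eta x^w)
\]
in the two cases respectively, so that $H_k(x_0)=G_k(y_0,z_0)$.

Iterating \eqref{mahler} shows that, for every $j$, the series $H_k$ is a rational function plus a series in $x^{p^j}$. So $H_k(\omega x)-H_k(x)$ is rational for $\omega\in\mup$. Choose $j$ and $e\geq1$ with $\eta^{p^{j+e}}=\eta^{p^j}$. Comparing the $j$-th and $(j+e)$-th iterates of \eqref{mahler} gives
\[
H_k(x)-\lambda_k^eH_k(x^{p^e})\in\Q(\eta)(x).
\]
The $\lambda_k^e$ are distinct, so those $H_k$ that are not rational are linearly independent modulo $\C(x)$. They are algebraically independent over $\C(x)$ by Lemma~\ref{Ost}, and their values at $x_0$ are algebraically independent by Theorem~\ref{MK}. A rational $H_k$ has an algebraic value at $x_0$. It remains to decide which $H_k$ are rational.

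\medskip
\noindent\underline{Case 1:} Let $f=x^m$, so that $u<w$. We have
\[
\sum_{n=1}^\infty n^k|n|_p\eta^nx^{un}=u^{-k-1}|u|_p^{-1}\sum_{\alpha^u=\eta}\sum_{n=1}^\infty n^k|n|_p\alpha^nx^n\in\cE_p .
\]
These $\alpha$ lie in $u|u|_p$ cosets of $\mup$. On each of these cosets, $c_{k,\alpha}$ is the class of the sequence $j\mapsto u^{-k-1}|u|_p^{-2}p^{-j}$. By Lemma~\ref{E}, $H_k$ is rational exactly when $u$ and $w$ give the same cosets and the same sequence.

The numbers of cosets agree only if $u=1$ and $w=p^g$ with $g\geq1$. In that case the sequences agree exactly when $k=1$, and the cosets agree exactly when $\eta^{p^g-1}\in\mup$. Together these conditions say that $k=1$ and $y_0^{p^g}/z_0\in\mup$, which is the stated exception.

\medskip
\noindent\underline{Case 2:} Let $f=x^d+ax$ and $p\mid u$. Write the summation index as $p^jn'$ with $p\nmid n'$. The corresponding term of $H_k$ has exponent $p^j(u+wn')$, and $p\nmid u+wn'$. These exponents are distinct, and none has the form $up^j$. If $H_k$ were rational, the Skolem-Mahler-Lech theorem would make the set of exponents eventually periodic, say with period $p^iQ$, where $p\nmid Q$. But for large $j$ the exponent $p^j(u+wQ)$ is congruent to $up^j$ mod $p^iQ$. So $H_k$ is not rational.

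\medskip
\noindent\underline{Case 3:} Let $f=x^d+ax$ and $p\nmid u$. Let $\omega$ have order $p^i$, with $i$ large, and choose $\xi$ with $\eta\xi^w=\omega$. Then $\beta=\xi^u$ is a root of unity of order divisible by $p^i$. For $0<\rho<1$,
\[
H_k(\rho\xi)=\sum_{j=0}^\infty(\rho^u\beta)^{p^j}\sum_{v_p(n)=j}n^k\omega^n\rho^{wn}.
\]
Multiply by $(1-\rho^w)^{k+1}/k!$ and let $\rho\to1$. The $j$-th inner sum, so normalized, tends to the mean of the periodic sequence $\omega^n\mathbf 1_{v_p(n)=j}$. It is $O(p^{-j})$ uniformly in $\rho$, because $\sum_{n\geq1}n^ke^{-hn}=O(h^{-k-1})$ for all $h>0$. By dominated convergence the limit is
\[
-p^{-i}\beta^{p^{i-1}}+\sum_{j\geq i}(p^{-j}-p^{-j-1})\beta^{p^j}.
\]
The weights in the sum are positive with total $p^{-i}$, and $|\beta|=1$. So the limit can vanish only if $\beta^{p^i}=\beta^{p^{i-1}}$, which is false. Thus $H_k$ is unbounded near infinitely many points $\xi$ of the unit circle, and it is not rational.
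\end{proof}

\section{Proof of Theorem \ref{T4}}

We count on $\P^1$. For a polynomial this changes $\zeta_f$ only by the factor $(1-t)^{-1}$. We need a weak lower bound, which we get from a three-value argument like the one Baker~\cite{Ba} used over $\C$.

\begin{prop}\label{lower}
If $f\in\Fb(x)$ has degree $d\geq2$, then $a_n/d^n$ does not tend to $0$.
\end{prop}

\begin{proof}
Let $K=\Fb(x)$ and $X_i=f^i(x)\in K$. For $n\geq3$, let $U_n$ be the image of $X_n$ under the element of $\mathrm{PGL}_2(K)$ sending $X_0,X_1,X_2$ to $0,1,\infty$. Then $\deg U_n=d^n+O(1)$. Outside a fixed finite set, $U_n(x)\in\{0,1,\infty\}$ implies that $f^i(x)\in\Fix(f^{n-i})$ for some $i\leq2$.

For large $n$, write $U_n=W_n^{Q_n}$ with $W_n$ separable and $Q_n$ a power of $p$. By the Riemann-Hurwitz formula,
\[
\deg W_n+2\leq\#W_n^{-1}\{0,1,\infty\}\leq a_n+da_{n-1}+d^2a_{n-2}+O(1).
\]
Suppose that $a_n=o(d^n)$. Then $Q_n\to\infty$.

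If two of the quadruples among five distinct points of $\P^1(K)$ have cross-ratio in a subfield, then all do, as one sees by sending the three common points to $0,1,\infty$. For $n\geq4$, the functions $U_3$, $U_n$ and $U_{n-1}\circ f$ are cross-ratios of three quadruples among $X_0,X_1,X_2,X_3,X_n$. The last two are $Q$-th powers for $Q=\min(Q_n,Q_{n-1})$, so $U_3$ is too. As $Q\to\infty$, $U_3$ is constant. The same observation, with the subfield $\Fb$, shows by induction that every $U_n$ is constant. This contradicts $\deg U_n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $d=\deg f$, and suppose that $\zeta_f$ is rational. Then $a_n/d^n$ is a bounded power sum with integer coefficients, so its mean is an integer by (P2).

Let $r$ be the order of $c$. If $r\mid n$, then $f^n$ preserves $\varpi$. So a fixed point of $f^n$ that is not a zero or pole of $\varpi$ has multiplier $1$, and hence multiplicity at least $2$. Thus $a_n\leq d^n/2+O(1)$ for $r\mid n$, and the mean is at most $1-1/(2r)$. It is therefore $0$. By (P2), $a_n/d^n\to0$, contrary to Proposition~\ref{lower}.

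For the two families of polynomials, take $\varpi=dx$ and $\varpi=dx/x$.
\end{proof}

\section{Concluding Remarks}

A separable polynomial whose degree is divisible by $p$, but is not a power of $p$, is not dynamically affine. Indeed, isogenies of $\G_a$ have $p$-power degree, separable isogenies of $\G_m$ have degree prime to $p$, and the iterates of a separable Latt\`es map have ramification indices at most $|\Gamma|$. So Theorem~\ref{T4} goes beyond maps that come from groups. It gives only irrationality, however, and we have not proved Bridy's conjecture. In particular, his question about $x^2+1$ is not settled here for $p\geq5$.

The exception in Theorem~\ref{T3} does occur at rational points. For $p=2$ and $f=x^m$, the number $\sum na_nm^{-2n}$ is algebraic, while $\sum n^ka_nm^{-2n}$ is transcendental for every other $k\geq0$. The theorem also shows that $\zeta_f(t_0)$ and $\zeta_f'(t_0)$ are never both algebraic, but it does not decide either one.

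\begin{question}
For $f$ as in the Example and algebraic $t_0$ with $0<|t_0|<1/\deg f$, is $\zeta_f(t_0)$ transcendental?
\end{question}

\end{document}
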